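\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\kk}{\Bbbk}
\newcommand{\calF}{\mathscr{F}}
\newcommand{\calG}{\mathscr{G}}
\newcommand{\calK}{\mathscr{K}}
\newcommand{\calO}{\mathscr{O}}
\newcommand{\calP}{\mathscr{P}}
\newcommand{\calQ}{\mathscr{Q}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\seg}{\mathbin{\#}}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\PreLie}{PreLie}
\DeclareMathOperator{\Perm}{Perm}
\DeclareMathOperator{\Dend}{Dend}
\DeclareMathOperator{\Dias}{Dias}
\DeclareMathOperator{\Leib}{Leib}
\DeclareMathOperator{\Zinb}{Zinb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\BT}{BT}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[theorem]
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
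\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{Many compatible products and trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $k$, we find the dimensions and characters of the operad of $k$ compatible associative products, and realise its free algebras by coloured binary trees. We prove a character formula and a freeness theorem for $k$ compatible $\calO$-structures whenever $\calO$ is a binary Koszul operad with the Poincar\'e--Birkhoff--Witt property, and also for Leibniz algebras. In the other direction, Koszulness fails for all large $k$ if $\dim\calO(3)<(\dim\calO(2))^2$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Description of results.}
Let $\calO$ be a binary quadratic operad. Several $\calO$-algebra structures on one vector space are called compatible if all their linear combinations are $\calO$-algebra structures. We write $\calO^k$ for the operad of $k$ compatible structures. Dotsenko \cite{D1} proved that $\As^2(n)$ is a free $S_n$-module whose rank is a Catalan number, with Narayana numbers as weight multiplicities, and that free $\As^2$-algebras are free as associative algebras. We extend these theorems to any number of products and to a large class of operads.

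For associative products, we show that the $S_n\times GL_k$-character of $\As^k(n)$ is
 $$
\frac{p_1^n}{n}\sum_{a_1+\dots+a_k=n-1}\binom{n}{a_1}\cdots\binom{n}{a_k}q_1^{a_1}\cdots q_k^{a_k}.
 $$
In particular, $\As^k(n)$ is a free $S_n$-module of rank $\frac1n\binom{kn}{n-1}$ (Theorem~\ref{char}). We give a monomial basis indexed by $k$-ary trees (Theorem~\ref{basis}), and embed free $\As^k$-algebras into algebras of coloured binary trees (Theorem~\ref{trees}).

Our general result concerns Koszul operads $\calO$ whose universal enveloping algebras have the Poincar\'e--Birkhoff--Witt (PBW) property, together with some other operads. The class includes $\As$, $\Com$, $\Lie$, $\PreLie$, $\Dend$, $\Zinb$ and $\Leib$. For each $\calO$ in this class and all $l\le k$, we prove that
\begin{itemize}
\item the operad $\calO^k$ is Koszul, and its character is given by an explicit functional equation (Theorems \ref{pure} and~\ref{char});
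\item free $\calO^k$-algebras are free as $\calO^l$-algebras (Theorem~\ref{free}).
\end{itemize}
In fact, the polynomial ring in the $k$ parameters may be replaced by any commutative Koszul algebra. We also prove that if $\calO^k$ is Koszul for infinitely many $k$, then $\dim\calO(3)\ge(\dim\calO(2))^2$ (Theorem~\ref{obstruction}). This bound is attained by $\Com$, and it shows that $\Perm^k$ is not Koszul for large~$k$.

The closest earlier result is in \cite{D2}. There $\calO^2$ is shown to be Koszul, and its free algebras to be free over $\calO$, provided that $\calO$ has a quadratic Gr\"obner basis whose leading terms are left combs. The same paper uses a nilpotent operad to show that Koszulness of $\calO$ alone, the hypothesis conjectured in \cite{D1}, is not enough. The hypothesis of \cite{D2} implies the PBW property, while $\Leib$ lacks that property \cite{Kh}; so our class is strictly larger already for $k=2$. Strohmayer \cite{Stro} had proved Koszulness of $\calO^2$ for a class of operads including $\Lie$, $\As$ and $\PreLie$. For arbitrary $k$, the operad $\Lie^k$ was studied by Dotsenko and Khoroshkin \cite{DK2} and by Gonz\'alez D'Le\'on \cite{GD}, and its analogue for a commutative Koszul algebra appears in \cite{Kh}. Gao, Guo and Zhang \cite{GGZ} obtained Koszulness of compatible structures for certain special binary quadratic operads. Our Koszulness statement overlaps with these works in the cases they treat.

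\subsection{Machinery.}
We use Koszul duality \cite{GK}, but no Gr\"obner bases. Cutting the trees of a bar complex along the path from the root to one leaf reduces questions on an operad to questions on an associative algebra, its derivative. The use of derivatives in Koszul duality is due to Khoroshkin \cite{Kh}. For compatible structures the relevant derivative is a Segre product, so we can apply a theorem of Backelin and Fr\"oberg \cite{BF}. As in \cite{D1}, freeness is then obtained by Chapoton's method of comparing dimensions \cite{Chap}.

\subsection{Outline of the paper.}
Section~\ref{summary} fixes the definitions. In Section~\ref{koszul}, we compute the homology of bar complexes. In Section~\ref{calc}, we derive the character formulas and the obstruction to Koszulness. Section~\ref{monomial} contains the monomial basis, Section~\ref{freealg} the freeness theorem, and Section~\ref{treesec} the realisation by trees. Some open questions are listed at the end.

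The ground field $\kk$ has characteristic zero, except in Section~\ref{treesec}, where it is arbitrary.

\section{Operads: summary}\label{summary}

We refer to \cite{LV} for operads and for the classical examples. All operads $\calQ$ have finite-dimensional components, $\calQ(0)=0$ and $\calQ(1)=\kk$. The trivial operad is denoted by $\mathbb I$, and $f_\calQ(x)=\sum_n\dim\calQ(n)\,x^n/n!$. Throughout, $\calO=\calF_E/(R)$ is an operad with a space $E$ of binary generators and relations $R\subset\calF_E(3)$, and $\calP=\calO^!=\calF_{E^\vee}/(R^\perp)$.

\subsection{Compatible structures.}
Let $V$ be a vector space of dimension $k$, and let $A=\Sym(V^*)/(J)$, where $J\subset\Sym^2(V^*)$. Then $A_2^*$ is a space of symmetric tensors in $V\otimes V$. We identify $\calF_{E\otimes V}(3)$ with $\calF_E(3)\otimes V\otimes V$.

\begin{definition}
We put $\calO^A=\calF_{E\otimes V}/(R\otimes A_2^*)$. The operad $\calP_A$ has components $\calP_A(n)=\calP(n)\otimes A_{n-1}$; one composes in $\calP$ and multiplies in $A$.
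\end{definition}

\begin{example}
If $A=\Sym(V^*)$, then $A_2^*$ is spanned by the tensors $v\otimes v$, so $\calO^A=\calO^k$. The group $GL(V)=GL_k$ acts on this operad. If $A$ is the $d$-th Veronese subalgebra of the polynomial ring in two variables, then $\calO^A$ describes polynomial families $\mu_0+t\mu_1+\dots+t^d\mu_d$ of $\calO$-structures.
\end{example}

For polynomial rings, the following duality is in \cite{Stro,GGZ}.

\begin{proposition}\label{dual}
We have $(\calO^A)^!\simeq\calP_A$.
\end{proposition}

\begin{proof}
The annihilator of $R\otimes A_2^*$ is
 $$
\calF_{E^\vee}(3)\otimes\Lambda^2V^*+\calF_{E^\vee}(3)\otimes J+R^\perp\otimes V^*\otimes V^*.
 $$
The first summand allows us to exchange the $V^*$-labels of adjacent vertices in any tree. These exchanges generate all permutations of the vertices, so the quotient by this summand has components $\calF_{E^\vee}(n)\otimes\Sym^{n-1}(V^*)$. The second summand then replaces $\Sym(V^*)$ by $A$, and the third replaces $\calF_{E^\vee}$ by $\calP$.
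\end{proof}

\subsection{Koszul pairs.}
Let $C$ be a connected graded associative algebra. A nonnegatively graded right $C$-module $M$ is called \emph{linear} if $\Tor_i^C(M,\kk)$ is concentrated in degree $i$ for every $i$. The algebra $C$ is Koszul if $\kk$ is linear.

\begin{definition}
A \emph{Koszul pair} is a surjection $A\to B$ of finitely generated commutative Koszul algebras for which $B$ is a linear $A$-module.
\end{definition}

A Koszul pair induces morphisms $\calP_A\to\calP_B$ and $\calO^B\to\calO^A$. One example is the augmentation $A\to\kk$, for which $\calP_B=\calO^B=\mathbb I$. Another is the restriction $\Sym(V^*)\to\Sym(W^*)$ to a subspace $W\subset V$; here the Koszul complex is a linear resolution.

\subsection{Bar complexes.}
The bar complex $\BB(\calQ)$ is spanned by rooted trees with labelled leaves whose vertices have at least two inputs and are decorated by $\calQ$. The tree without vertices is included. Each vertex has homological degree $1$, and the differential is the signed sum of edge contractions.

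For a morphism $\calQ\to\calQ'$, the one-sided bar complex $\BB(\calQ',\calQ)$ has the underlying $\mathbb S$-module $\calQ'\circ\BB(\calQ)$. Its trees have an additional bottom vertex of degree $0$, which has at least one input and is decorated by $\calQ'$. The differential also contracts the edges joining other vertices to the bottom one. Note that $\BB(\mathbb I,\calQ)=\BB(\calQ)$.

In arity $n$, these complexes have top degree $n-1$. We call such a complex \emph{pure} if, for each $n$, its homology in arity $n$ is concentrated in degree $n-1$. We need the following facts \cite{GK,LV} about a binary quadratic operad~$\calQ$. Up to a sign twist, the dual of the top degree of $\BB(\calQ)$ is the free operad on the generators of $\calQ^!$, and the image of the dual differential in it is the ideal of relations of $\calQ^!$. The operads $\calQ$ and $\calQ^!$ are Koszul if and only if $\BB(\calQ)$ is pure. In that case
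\begin{equation}\label{GK}
f_{\calQ^!}(-f_{\calQ}(-x))=x.
\end{equation}

\subsection{Derivatives.}
The derivative of an $\mathbb S$-module $\calQ$ is given by $\partial\calQ(I)=\calQ(I\sqcup\{*\})$. If $\calQ$ is an operad and $X$ is a finite-dimensional vector space, then composition at the input $*$ makes
 $$
\partial\calQ(X)=\bigoplus_{m\ge0}\partial\calQ(m)\otimes_{\kk S_m}X^{\otimes m}
 $$
a connected graded associative algebra. We say that $\partial\calQ$ is Koszul if all these algebras are. This is equivalent to Koszulness of $\partial\calQ$ as a twisted associative algebra, because the functor $-\otimes_{\kk S_m}X^{\otimes m}$ is exact, and is faithful for $\dim X\ge m$.

An operad has the PBW property if the associated graded of the universal associative enveloping algebra of any algebra over it is functorially isomorphic to the enveloping algebra of the same space with zero operations.

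\begin{proposition}[\cite{Kh}]\label{PBW}
A binary quadratic Koszul operad $\calO$ has the PBW property if and only if $\partial(\calO^!)$ is Koszul.
\end{proposition}

We also need a variant of the derivative. Call an operad $\calQ$ \emph{pointed} if it has decompositions $\calQ(I)=\bigoplus_{r\in I}\calQ(I)_r$, natural in $I$, such that $\calQ(I)_r\circ_i\calQ(I')_s$ lies in the summand with index $r$ for $i\ne r$, and in the summand with index $s$ for $i=r$. We call $r$ the distinguished input, and put
 $$
\partial_0\calQ(I)=\calQ(I\sqcup\{*\})_*.
 $$
The algebras $\partial_0\calQ(X)$ and Koszulness of $\partial_0\calQ$ are defined as before.

\section{Koszulness of compatible structures}\label{koszul}

\begin{theorem}\label{pure}
Suppose that one of the following conditions holds:
\begin{itemize}
\item[(a)] $\partial\calP$ is Koszul (for instance, $\calO$ is Koszul and has the PBW property);
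\item[(b)] $\calP$ is pointed and $\partial_0\calP$ is Koszul;
\item[(c)] $\calO=\Leib$.
\end{itemize}
Then $\BB(\calP_B,\calP_A)$ is pure for every Koszul pair $A\to B$. In particular, $\calO^A$ is Koszul for every finitely generated commutative Koszul algebra $A$.
\end{theorem}

\begin{example}\label{examples}
For $\calO=\As$, $\Com$, $\Lie$ we have $\calP=\As$, $\Lie$, $\Com$. The algebra $\partial\calP(X)$ is, respectively, $T(X)\otimes T(X)^{\mathrm{op}}$, $T(X)$, $\Sym(X)$, so (a) holds.

For $\calO=\Dend$, $\Zinb$, $\PreLie$ we have $\calP=\Dias$, $\Leib$, $\Perm$. Distinguish the argument $x$ in $x\dashv y$, in $y\vdash x$, in the right Leibniz bracket $[x,y]$, and in the right permutative product $xy$. The defining relations are homogeneous for this choice, so these operads are pointed. Their free algebras are
 $$
T(X)\otimes X\otimes T(X),\qquad X\otimes T(X),\qquad X\otimes\Sym(X),
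 $$
where the separate factor $X$ is the distinguished input. So for $\partial_0\calP(X)$ we get the same three algebras as above, and (b) holds.
\end{example}

\begin{proof}[Proof of Theorem \ref{pure}]
We need two lemmas. In the first one, $\partial$ may be replaced by $\partial_0$ if the operads are pointed and the morphism preserves distinguished inputs.

\begin{lemma}\label{spine}
Let $\calQ\to\calQ'$ be a morphism of operads. Suppose that, for every $X$, both $\kk$ and $\partial\calQ'(X)$ are linear right modules over $\partial\calQ(X)$. Then $\BB(\calQ)$ and $\BB(\calQ',\calQ)$ are pure.
\end{lemma}

\begin{proof}
Consider a tree of $\BB(\calQ',\calQ)$ with leaves $1,\dots,n,*$. Call the path from the bottom vertex to $*$ its spine. Let $p\le n$ be the number of inputs of the vertices of the spine that do not lie on the spine. Each of these side inputs carries a branch, which is a tree of $\BB(\calQ)$, possibly without vertices. Thus, as graded $\mathbb S$-modules,
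\begin{equation}\label{cut}
\partial\BB(\calQ',\calQ)=\calK\circ\BB(\calQ),
\end{equation}
where $\calK(p)$ is spanned by decorated spines with $p$ labelled side inputs.

Contraction of edges of the spine makes $\calK$ a complex. The complex $\bigoplus_p\calK(p)\otimes_{\kk S_p}X^{\otimes p}$ is the normalised bar complex that computes $\Tor^{\partial\calQ(X)}(\partial\calQ'(X),\kk)$, and $p$ is its internal degree. Taking $\dim X\ge p$, we see that the homology of $\calK(p)$ is concentrated in degree $p$.

Contracting an edge of the spine, or an edge inside a branch, preserves $p$. Contracting an edge that joins the spine to the lowest vertex of a branch increases $p$, since that vertex has at least two inputs. So $p$ defines a finite filtration, and the associated graded complex is the composition of the complexes $\calK$ and $\BB(\calQ)$. By the K\"unneth formula, its homology is $H(\calK)\circ H(\BB(\calQ))$.

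Assume that $\BB(\calQ)$ is pure in arities at most $n$. If the branches have $n_1,\dots,n_p$ leaves, then $n_1+\dots+n_p=n$, and the corresponding homology lies in degree
 $$
p+(n_1-1)+\dots+(n_p-1)=n.
 $$
Hence $\BB(\calQ',\calQ)$ is pure in arity $n+1$. Purity in arity $1$ is trivial. Applying the argument to the augmentation $\calQ\to\mathbb I$, we find by induction that $\BB(\calQ)$ is pure. The statement for $\calQ'$ follows.

In the pointed case, each tree with homogeneous decorations has a distinguished leaf, which is reached from the root by following distinguished inputs. The differential preserves this leaf, so in arity $n+1$ the complex is a sum of $n+1$ isomorphic subcomplexes. The subcomplex with distinguished leaf $*$ is given by \eqref{cut}, with the spine decorated by $\partial_0\calQ'$ and $\partial_0\calQ$. The rest of the proof is unchanged.
\end{proof}

For graded spaces, write $M\seg N=\bigoplus_mM_m\otimes N_m$ for the Segre product. The next lemma is known (see \cite{BF} and \cite[Chapter~3]{PP}); we include a proof for completeness.

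\begin{lemma}\label{segre}
If $M$ and $N$ are linear modules over Koszul algebras $C$ and $C'$, then $M\seg N$ is a linear module over $C\seg C'$.
\end{lemma}

\begin{proof}
Put $F=M_0\otimes C$, and let $\Omega M$ be the kernel of the surjection $F\to M$. The module $\Omega M$ becomes linear when its degrees are lowered by one. The same holds for $M_{\ge1}$. Indeed, the exact sequence
 $$
\Tor_{i+1}^C(M_0,\kk)\to\Tor_i^C(M_{\ge1},\kk)\to\Tor_i^C(M,\kk)
 $$
confines the middle term to degrees $i$ and $i+1$, and this term vanishes in degrees at most $i$. Define $F'$ and $\Omega N$ in the same way for $N$.

We prove that $\Tor_i(M\seg N,\kk)$ lies in degree $i$ by induction on $i$, for all $M$ and $N$ at once. The free module $F\seg F'$ is generated in degree $0$ and maps onto $M\seg N$, which settles the case $i=0$. The kernel $L$ of this map fits into an exact sequence
 $$
0\to F_{\ge1}\seg\Omega N\to L\to\Omega M\seg N_{\ge1}\to0.
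 $$
Both outer terms are Segre products of linear modules, with degrees raised by one. By induction, $\Tor_{i-1}(L,\kk)$ lies in degree $i$. It remains to note that $\Tor_i(M\seg N,\kk)$ embeds into this space.
\end{proof}

\emph{Cases (a) and (b).} Let $C$ be $\partial\calP(X)$ or $\partial_0\calP(X)$, respectively. The corresponding algebras for $\calP_A$ and $\calP_B$ are $C\seg A$ and $C\seg B$. By Lemma~\ref{segre}, the modules $\kk=C\seg\kk$ and $C\seg B$ are linear over $C\seg A$. Now Lemma~\ref{spine} applies.

\emph{Case (c).} Here $\calP=\Zinb$ is defined by the identity
\begin{equation}\label{zinb}
(xy)z=x(yz)+x(zy),
\end{equation}
and the right-normed monomials $x_{i_1}(x_{i_2}(\cdots x_{i_n}))$ form a basis of $\calP(n)$ \cite{LV}. Let $\overline\calP$ be the operad defined by $(xy)z=0$. It has the same basis. It is pointed by the last letter, and $\partial_0\overline\calP(X)=T(X)$, so it satisfies (b).

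Define the depth of a variable in a monomial as the number of right turns on the path from the root to that variable. In the three terms of \eqref{zinb}, the depths of $(x,y,z)$ are $(0,1,1)$, $(0,1,2)$ and $(0,2,1)$. So an application of \eqref{zinb} from left to right, anywhere in a monomial, lowers no depth and raises at least one. Consequently, a monomial that is not right-normed is a sum of basis monomials in which no depth is smaller and some depth is larger.

Consider a tree of $\BB(\calP_B,\calP_A)$ whose decorations have basis monomials as their $\calP$-factors. Substitute these monomials into each other formally, and take the sum of the depths of all leaves. Contracting an edge composes two basis monomials. If their composite is right-normed, the sum is unchanged. Otherwise, the sum is strictly larger in every term of the result. This gives a finite filtration in each arity, with associated graded complex $\BB(\overline\calP_B,\overline\calP_A)$. That complex is pure by case (b), so $\BB(\calP_B,\calP_A)$ is pure too.

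Finally, for $B=\kk$ we find that $\BB(\calP_A)$ is pure. By Proposition~\ref{dual}, the operad $\calO^A$ is Koszul.
\end{proof}

\section{Calculation of dimensions and characters}\label{calc}

\subsection{Character formulas.}
We write characters of symmetric groups in the power sums $p_1,p_2,\dots$, and characters of $GL_k$ as symmetric polynomials in $q=(q_1,\dots,q_k)$. The character of $\Sym^m(V)$ is $h_m(q)$. Let $F_M$ denote the character of a module $M$, and let $F_\calQ=\sum_nF_{\calQ(n)}$. Let $\varepsilon$ be the substitution $p_m\mapsto-p_m$. Plethysm is extended by the rule $p_m\circ q_i=q_i^m$.

\begin{theorem}\label{char}
\begin{enumerate}
\item If $\calO^k$ is Koszul, in particular if $\calO$ is as in Theorem~\ref{pure}, then
\begin{equation}\label{pleth}
\varepsilon(F_{\calO^k})\circ\varepsilon\Bigl(\sum_{n\ge1}h_{n-1}(q)F_{\calP(n)}\Bigr)=p_1.
\end{equation}
\item If $\calO$ is $\As$, $\Leib$ or $\Zinb$, then
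 $$
F_{\calO^k(n)}=\frac{p_1^n}{n}\sum_{a_1+\dots+a_k=n-1}\ \prod_{i=1}^k\binom{n}{a_i}q_i^{a_i}.
 $$
\end{enumerate}
\end{theorem}

\begin{proof}
The equivariant form of \eqref{GK} says that $\varepsilon(F_{\calQ^!})\circ\varepsilon(F_{\calQ^*})=p_1$ for a Koszul operad $\calQ$ with a group action, where $\calQ^*$ is the componentwise linear dual \cite{GK,DK1}. By Proposition~\ref{dual}, for $\calQ=(\calO^k)^!$ we have $\calQ^*(n)\simeq\calP(n)\otimes\Sym^{n-1}(V)$. This gives \eqref{pleth}.

Put $p_1=x$ and $p_2=p_3=\dots=0$. Then $F_{\calO^k}$ becomes the exponential generating function $y$ of the $GL_k$-characters of the components, and \eqref{pleth} is equivalent to
\begin{equation}\label{inverse}
\sum_{n\ge1}(-1)^{n-1}\dim\calP(n)\,h_{n-1}(q)\frac{y^n}{n!}=x.
\end{equation}
In the second statement, $F_{\calP(n)}=p_1^n$. Hence $F_{\calO^k}$ involves only $p_1$ and $q$, and is determined by \eqref{inverse}, which now reads
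\begin{equation}\label{fuss}
y=x\prod_{i=1}^k(1+q_iy).
\end{equation}
By Lagrange inversion, the coefficient of $x^n$ in $y$ is the coefficient of $t^{n-1}$ in $\frac1n\prod_i(1+q_it)^n$.
\end{proof}

\begin{corollary}\label{dims}
\begin{enumerate}
\item There is an isomorphism of $S_n\times GL(V)$-modules
 $$
\As^k(n)\simeq\kk S_n\otimes\bigoplus_{\lambda\vdash n-1}S_\lambda(V)^{\oplus m_\lambda},\qquad
m_\lambda=\frac1n\prod_{(i,j)\in\lambda}\frac{n+i-j}{h(i,j)}.
 $$
Here $S_\lambda$ is the Schur functor, and $h(i,j)$ is the hook length of the box in row $i$ and column $j$.
\item The degree $n$ component of the free $\As^k$-algebra on $d$ generators has dimension $\frac1n\binom{kn}{n-1}d^n$.
\item We have $\dim\Com^k(n)=\prod_{j=1}^{n-1}(1+j(k-1))$.
\end{enumerate}
\end{corollary}

\begin{proof}
The coefficient of $t^{n-1}$ in $\prod_i(1+q_it)^n$ is the character of $\Lambda^{n-1}(V\otimes\kk^n)$. This space has dimension $\binom{kn}{n-1}$, which gives the second statement. It decomposes as $\bigoplus_\lambda S_\lambda(V)\otimes S_{\lambda'}(\kk^n)$, where $\lambda'$ is the conjugate partition, so the first statement follows from the hook-content formula \cite{Mac}. For $\calO=\Com$ we have $\dim\calP(n)=(n-1)!$, and differentiating \eqref{inverse} at $q_1=\dots=q_k=1$ gives $y'=(1+y)^k$. Repeated differentiation yields the third statement.
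\end{proof}

\subsection{An obstruction to Koszulness.}

\begin{theorem}\label{obstruction}
If $\calO^k$ is Koszul for infinitely many $k$, then
 $$
\dim\calO(3)\ge(\dim\calO(2))^2.
 $$
\end{theorem}

\begin{proof}
Regard the $h_m$ in \eqref{inverse} as symmetric functions in infinitely many variables, and write the solution as $y=\sum_n\varphi_nx^n/n!$. The function $\varphi_n$ is homogeneous of degree $n-1$. Given $n$, choose $k\ge n-1$ for which $\calO^k$ is Koszul. Then $\varphi_n(q_1,\dots,q_k)$ is the character of a polynomial representation of $GL_k$. The Schur functions $s_\lambda$ of degree $n-1$ remain linearly independent in $k$ variables, so $\varphi_n$ is a nonnegative combination of them.

Apply the ring homomorphism that sends $h_m$ to $\binom2m$, the value of the $m$-th elementary symmetric function at $(1,1)$. It sends $s_\lambda$ to $s_{\lambda'}(1,1)\ge0$. Put $e=\dim\calO(2)$ and $d=\dim\calP(3)=3e^2-\dim\calO(3)$. We conclude that the compositional inverse $f$ of the polynomial
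 $$
g(y)=y-ey^2+\frac d6\,y^3
 $$
has nonnegative coefficients.

We finish with a critical point argument of the kind used by Markl and Remm \cite{MR}. Suppose that $\dim\calO(3)<e^2$, that is, $d>2e^2$. Then $g'(y)=1-2ey+\frac d2y^2$ is positive on $\mathbb R$, so $g$ has a real analytic inverse defined on all of $\mathbb R$. Therefore $f$, which converges near $0$, has no singularity on the positive real axis. By Pringsheim's theorem, a series with nonnegative coefficients and finite radius of convergence $\rho$ is singular at $\rho$. Hence $f$ is entire. Since $g(f(z))=z$, it is injective, and so it is linear. This is impossible, because $g$ has degree $3$.
\end{proof}

The operad $\Com$ attains this bound, and $\Com^k$ is Koszul for all $k$ by Theorem~\ref{pure}. On the other hand, $\dim\Perm(2)=2$ and $\dim\Perm(3)=3$.

\begin{corollary}
Although $\Perm$ is Koszul, the operad $\Perm^k$ is Koszul for only finitely many $k$.
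\end{corollary}

\section{A monomial basis for $\As^k$}\label{monomial}

An $\As^k$-algebra has associative products $\star_1,\dots,\star_k$ which, for $i\ne j$, satisfy
\begin{equation}\label{compat}
(a\star_ib)\star_jc+(a\star_jb)\star_ic=a\star_i(b\star_jc)+a\star_j(b\star_ic).
\end{equation}
Every monomial in an alphabet $S$ can be written uniquely as
\begin{equation}\label{mono}
m=(\cdots((s\star_{i_1}m_1)\star_{i_2}m_2)\cdots)\star_{i_r}m_r,
\end{equation}
where $s\in S$, $r\ge0$, and $m_1,\dots,m_r$ are monomials. Its degree is the number of its letters.

\begin{definition}
The monomial \eqref{mono} is \emph{normal} if $i_1<\dots<i_r$ and $m_1,\dots,m_r$ are normal. The set of normal monomials is denoted by $\mathfrak B_k(S)$.
\end{definition}

Normal monomials correspond to $k$-ary trees with vertices labelled by $S$: the root has label $s$, and its slot number $i_p$ holds the tree of $m_p$.

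\begin{theorem}\label{basis}
The set $\mathfrak B_k(S)$ is a basis of the free $\As^k$-algebra generated by $S$.
\end{theorem}

\begin{proof}
We begin with the spanning property.

\begin{lemma}\label{span}
Over any field, $\mathfrak B_k(S)$ spans the free algebra.
\end{lemma}

\begin{proof}
For a monomial \eqref{mono}, we use induction on the degree, then on $r$, and then on the number of inversions of $(i_1,\dots,i_r)$. We may assume that all $m_p$ are normal. If $i_p=i_{p+1}$ for some $p$, associativity decreases $r$. If $i_p>i_{p+1}$, relation \eqref{compat} expresses $m$ through two monomials with smaller $r$ and one monomial with $i_p$ and $i_{p+1}$ exchanged, which has fewer inversions. If neither case occurs, $m$ is normal.
\end{proof}

To prove independence, we may assume that $S$ has a finite number $d$ of elements. By definition, the generating function $\beta(x)$ that counts normal monomials by degree satisfies $\beta=dx(1+\beta)^k$. By \eqref{fuss}, the Hilbert series of the free algebra satisfies the same equation, and this equation has a unique solution.
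\end{proof}

\section{Free algebras over $\calO^k$}\label{freealg}

\begin{theorem}\label{free}
Let $\calO$ be as in Theorem~\ref{pure}, and let $A\to B$ be a Koszul pair. Then $\calO^A\simeq\calO^B\circ\calG$ as a left $\calO^B$-module, for an $\mathbb S$-module $\calG$ with
\begin{equation}\label{fG}
f_\calG(x)=-f_{\calP_B}(-f_{\calO^A}(x)).
\end{equation}
In particular, for $l\le k$, every free $\calO^k$-algebra is a free $\calO^l$-algebra with respect to any $l$-dimensional subspace of $V$.
\end{theorem}

\begin{proof}
Let $V=A_1^*$ and $W=B_1^*\subset V$. Define $\calG$ as the quotient of $\calO^A$ by the span of all trees whose root vertex is decorated by $E\otimes W$.

\begin{lemma}
The $\mathbb S$-module $\calG$ satisfies \eqref{fG}.
\end{lemma}

\begin{proof}
In the top degree of $\BB(\calP_B,\calP_A)(n)$, the bottom vertex has one input and all other vertices have two. So this space coincides with the top degree of $\BB(\calP_A)(n)$. Its dual is $\calF_{E\otimes V}(n)$, up to a sign twist.

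The differential on this space has two components, which take values in complementary summands. The first is the differential of $\BB(\calP_A)$, and the image of its dual is the ideal of relations of $\calO^A$. The second contracts the edge above the bottom vertex, that is, applies $\calP(2)\otimes A_1\to\calP(2)\otimes B_1$ to the lowest binary vertex. The image of its dual is spanned by the trees with root in $E\otimes W$. Therefore the top homology has dimension $\dim\calG(n)$.

By Theorem~\ref{pure}, there is no other homology. The exponential generating function of the Euler characteristics of $\BB(\calP_B,\calP_A)$ is thus $-f_\calG(-x)$. For the same reason, that of $\BB(\calP_A)$ is $-f_{\calO^A}(-x)$. Since $\BB(\calP_B,\calP_A)=\calP_B\circ\BB(\calP_A)$ as a graded $\mathbb S$-module, we get $-f_\calG(-x)=f_{\calP_B}(-f_{\calO^A}(-x))$.
\end{proof}

Following \cite{Chap}, choose an equivariant section $\calG\to\calO^A$, and extend it to a morphism of left modules $\theta\colon\calO^B\circ\calG\to\calO^A$. Modulo the image of the section, any element of $\calO^A$ is a sum of operations from $E\otimes W$ applied to elements of smaller arity. So $\theta$ is surjective, by induction on arity. The operad $\calO^B$ is Koszul by Theorem~\ref{pure}, and \eqref{GK} together with \eqref{fG} gives
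 $$
f_{\calO^B}(f_\calG(x))=f_{\calO^A}(x).
 $$
Hence $\theta$ is an isomorphism. For any vector space $X$, it identifies $\calO^A(X)$ with the free $\calO^B$-algebra generated by $\calG(X)$.
\end{proof}

\begin{remark}
For $\calO=\As$ and the last $l$ products, the normal monomials \eqref{mono} with $r=0$ or $i_r\le k-l$ are free generators. Indeed, take them as a new alphabet. Its normal monomials with respect to $\star_{k-l+1},\dots,\star_k$ are exactly the elements of $\mathfrak B_k(S)$, each obtained once, so Theorem~\ref{basis} applies.
\end{remark}

\section{Coloured binary trees and compatible products}\label{treesec}

Let $Y$ be the span of planar binary trees in which every vertex has a label from $S$ and a colour from $\{1,\dots,k\}$. Such a tree is either the empty tree $1$ or a triple $(L,z,R)$, where $z$ is the decoration of the root and $L$, $R$ are trees. The space $Y$ is graded by the number of vertices. The Loday--Ronco product \cite{LR,Lo} on $Y$ has unit $1$ and is given by
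 $$
T*T'=(L,z,R*T')+(T*L',z',R')
 $$
for $T=(L,z,R)$ and $T'=(L',z',R')$. It is associative.

Let $\BT_k(S)=Y\otimes\kk S\otimes Y$ be the span of nonempty trees decorated in the same way, except that the root has no colour. This is a $Y$-bimodule, with $u\cdot(L,s,R)\cdot w=(u*L,s,R*w)$. Let $\kappa_i\colon\BT_k(S)\to Y$ give the root colour $i$. The maps $\kappa_i$ are injective, and the span of nonempty trees in $Y$ is the direct sum of their images.

\begin{definition}
For $f,g\in\BT_k(S)$, we put
 $$
f\star_ig=f\cdot\kappa_i(g)+\kappa_i(f)\cdot g.
 $$
\end{definition}

The two summands are the matching dendriform operations on typed binary trees of Gao, Guo and Zhang \cite{GGZm}, and the passage from such operations to compatible products also comes from that work. The new assertion below is the second one.

\begin{theorem}\label{trees}
Let $\kk$ be any field.
\begin{enumerate}
\item The products $\star_1,\dots,\star_k$ make $\BT_k(S)$ an $\As^k$-algebra.
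\item The one-vertex trees generate a subalgebra which is the free $\As^k$-algebra on $S$, and $\mathfrak B_k(S)$ is a basis of it.
\end{enumerate}
\end{theorem}

\begin{proof}
The recursion for $*$ can be written as
\begin{equation}\label{kappa}
\kappa_i(f)*\kappa_j(g)=\kappa_i\bigl(f\cdot\kappa_j(g)\bigr)+\kappa_j\bigl(\kappa_i(f)\cdot g\bigr).
\end{equation}
For scalars $\lambda_i$, put $\kappa=\sum\lambda_i\kappa_i$ and $\star=\sum\lambda_i\star_i$. Then \eqref{kappa} gives $\kappa(f)*\kappa(g)=\kappa(f\star g)$. It follows that both $(f\star g)\star h$ and $f\star(g\star h)$ are equal to
 $$
f\cdot(\kappa(g)*\kappa(h))+\kappa(f)\cdot g\cdot\kappa(h)+(\kappa(f)*\kappa(g))\cdot h.
 $$
This proves the first statement.

Let $\phi$ be the homomorphism from the free algebra to $\BT_k(S)$ that sends $s$ to $(1,s,1)$. By Lemma~\ref{span}, it suffices to prove that the images of the normal monomials are linearly independent. Let $\pi\colon\BT_k(S)\to\kk S\otimes Y$ be the projection onto the trees with empty left subtree. It commutes with the right action of $Y$, and it annihilates every element $\kappa_i(f)\cdot g$. So for the monomial \eqref{mono} we have
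\begin{equation}\label{word}
\pi\phi(m)=s\otimes w,\qquad w=\kappa_{i_1}\phi(m_1)*\dots*\kappa_{i_r}\phi(m_r).
\end{equation}
By a normal word we mean such a product $w$ with $i_1<\dots<i_r$ and all $m_p$ normal. Normal words are indexed by the sequences $(i_1,m_1,\dots,i_r,m_r)$. In view of \eqref{word}, the following lemma completes the proof.

\begin{lemma}
Normal words are linearly independent in $Y$.
\end{lemma}

\begin{proof}
We use induction on the degree $n$. In degree $0$, the only normal word is $1$. Let $n\ge1$. By induction and \eqref{word}, the elements $\pi\phi(m)$, for normal $m$ of degree at most $n$, are linearly independent.

We claim that the corresponding elements $\phi(m)$ are independent over $Y$ acting on the left. Consider a finite sum $\sum_mu_m\cdot\phi(m)$ in which not all $u_m\in Y$ are zero. Let $d$ be the least degree in which some $u_m$ has a nonzero component, and let $u_m^{(d)}$ be the components of that degree. The part of the sum in which the left subtree has $d$ vertices is $\sum_mu_m^{(d)}\otimes\pi\phi(m)$. This is not zero, which proves the claim.

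Now suppose that there is a nontrivial relation between normal words of degree $n$. Let $j$ be the largest last index $i_r$ of a word occurring in it. Project the relation onto the trees with root of colour $j$. By \eqref{kappa}, all trees in a normal word have root colours among $i_1,\dots,i_r$. So the words with $i_r<j$ contribute nothing. A word with $i_r=j$ has the form $w'*\kappa_j\phi(m)$, where $w'$ is a normal word with all indices less than $j$. By \eqref{kappa} again, it contributes $\kappa_j(w'\cdot\phi(m))$. We obtain
 $$
\sum_{w',m}c_{w',m}\,w'\cdot\phi(m)=0,
 $$
where not all $c_{w',m}$ vanish. By the claim, $\sum_{w'}c_{w',m}w'=0$ for each $m$. The words $w'$ have degree less than $n$, so this contradicts the induction hypothesis.
\end{proof}
\end{proof}

This proof does not use Koszul duality. It gives a second derivation of \eqref{fuss} for $\As^k$, and shows that Theorem~\ref{basis} and the dimension formula in Corollary~\ref{dims}(2) hold in every characteristic.

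\section{Appendix: remarks and open questions}

\subsection{Relation to the Grossman--Larson product.}
For $k=2$, the arXiv version of \cite{D1} proposes another model, on planar rooted trees. There $\star_1$ grafts the branches of the first factor to arbitrary vertices of the second, and $\star_2$ grafts them only to vertices that are not leaves. As M\'arquez \cite{Mar} points out, these products do not always satisfy the compatibility relation; he gives a different construction for two products.

Here is an explicit instance. Let $T_1$ be a root with two leaves $a$, $b$, and let $T_2$, $T_3$ be roots with single leaves $c$, $d$. Consider the tree whose root has children $c$ and $d$, with $a$ attached to $c$ and $b$ attached to $d$. It occurs in $T_1\star_1(T_2\star_2T_3)$, and in none of the other three terms of \eqref{compat}. For this reason we used binary trees. The character formulas of \cite{D1} do not depend on that model.

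\subsection{Parking functions.}
The Frobenius character of the module of parking functions of length $n-1$ is the coefficient of $t^{n-1}$ in $\frac1n(\sum_mh_mt^m)^n$ \cite{Hai}. Take $k=n-1$, and consider the operations in $\As^k(n)$ that keep the arguments in order and use each product exactly once. The group $S_{n-1}$ acts on them by permuting the products. By Theorem~\ref{char}, this representation is the parking function module twisted by the sign, and has dimension $n^{n-2}$. It would be interesting to write down an explicit isomorphism.

\subsection{Other compatible structures.}
Theorems \ref{pure} and \ref{obstruction} do not give a complete classification. The operads of Poisson algebras and of diassociative algebras satisfy the inequality of Theorem~\ref{obstruction}, and we do not know whether their operads of compatible structures are Koszul for all $k$. We also do not know the least $k$ for which $\Perm^k$ is not Koszul.

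\end{document}
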